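\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\safe}{\mathit{Safe}}
\newcommand{\cover}{\mathit{Cover}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\EXPTIME}{\mathbf{EXPTIME}}

\begin{document}

\title{Optimal Capacity Bounds for Consumption Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a consumption game, $d$ resources are consumed and reloaded along the
transitions of a graph with $n$ states, and a transition consumes at most
$\ell$ units of each. A vector of capacities is \emph{covering} if the
controller can play forever with tanks of these sizes. Br\'azdil, Chatterjee,
Ku\v{c}era, and Novotn\'y bounded the components of minimal covering vectors by
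$(d\ell n)^{d!}$ and asked whether this can be lowered. We show that the true
worst case is $(\Theta(\ell n^2))^{2^{d-2}}$, with absolute constants. The upper
bound holds for all games with $d\geq 2$, and one-player games match it whenever
$n\geq 28d\log_2(2\ell)$. All minimal covering vectors can be listed in time
$(d\ell n)^{\calO(2^d)}$, and the order of this exponent is optimal. We also
settle the membership problems. Deciding whether an initial load is safe is
$\PSPACE$-complete, and deciding whether a vector is covering is
$\EXPTIME$-complete already for three resources.
\end{abstract}

\section{Introduction}

This paper determines how large the tanks of a resource-consuming system may
have to be. We work with the \emph{consumption games} of Br\'azdil, Chatterjee,
Ku\v{c}era, and Novotn\'y~\cite{BCKN}. Two players, $\Box$ and $\Diamond$, move a
token in a finite graph. Each transition consumes some resources and may reload
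others, and player~$\Box$ loses when a resource runs out. Two sets of vectors are
attached to a state~$s$. The set $\safe(s)$ contains the initial loads that
suffice when reloads are unlimited. The set $\cover(s)$ contains the
\emph{capacities} that suffice when no load may exceed its capacity.

The minimal elements of $\cover(s)$ describe the trade-offs available to a
designer, and a small example shows that these can be severe. A plant uses one
unit of each of $d$ supplies per day. Its contract pays for one refill per day,
and up to $d$ unused refills may be saved for later. Tanks that last
$x_1,\ldots,x_d$ days are sufficient in the long run exactly when
$\sum_i 1/x_i\leq 1$. With five supplies, five tanks of size~$5$ will do. But if
the first four tanks have sizes $2,3,7,43$, then the fifth must have
size~$1806$. Saving as much as possible on one tank roughly squares the size
of the next. We prove that this squaring is the worst that can happen in any
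consumption game. Our bounds use three parameters:
\begin{itemize}
\item $d$, the number of resources;
\item $n$, an upper bound on the number of states;
\item $\ell\geq 1$, an upper bound on the amount of a resource consumed by one
  transition.
\end{itemize}

\noindent\textbf{Main Results.}
It was proved in~\cite{BCKN} that the components of minimal covering vectors are
at most $(d\ell n)^{d!}$, and that these vectors can be computed in time
$(d\ell n)^{\calO(d\cdot d!)}$. Improving these bounds was posed there as an open
problem. Our main theorem gives the optimal bound.

\begin{theorem}\label{thm-main}
Let $d\geq 2$.
\begin{enumerate}
\item In every consumption game with parameters $d,n,\ell$, all components of all
  minimal elements of $\cover(s)$ are at most $(36\,\ell n^2)^{2^{d-2}}$.
\item If $n\geq 28d\log_2(2\ell)$, there are a one-player game with these
  parameters and a state $s$ such that some minimal element of $\cover(s)$ has a
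  component of size at least $(\ell n^2/3200)^{2^{d-2}}$. If $d\geq 3$, this set
  $\cover(s)$ has at least $(\ell n^2/3200)^{2^{d-3}}$ minimal elements.
\end{enumerate}
\end{theorem}

\noindent
In particular, double-exponential growth occurs with one player, unit updates,
and $\calO(d)$ states, so a single minimal covering vector may need exponentially
many bits. Some restriction on $\ell$ is necessary in the second part
(Remark~\ref{rem-large}). We also prove the following.
\begin{itemize}
\item The minimal elements of $\cover(s)$ are computable in time
  $(d\ell n)^{\calO(2^d)}$. By Theorem~\ref{thm-main}, the output alone can have
  size $(d\ell n)^{\Omega(2^d)}$.
\item Membership in $\safe(s)$ is $\PSPACE$-complete.
\item Membership in $\cover(s)$ is $\EXPTIME$-complete, and $\PSPACE$-complete
  for one-player games. Both lower bounds hold for $d=3$. For $d=2$, the two
  problems are $\PSPACE$-complete and $\NP$-complete, respectively.
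\end{itemize}
Table~\ref{tab} compares these results with those of~\cite{BCKN}.

\begin{table}[t]
\centering
\caption{Earlier and new bounds. The first two rows are tight in the range of
Theorem~\ref{thm-main}.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.6cm}||p{3.1cm}|p{4.6cm}|}
\hline
Problem & Bounds of~\cite{BCKN} & This paper\\ \hline\hline
Size of minimal covering vectors & at most $(d\ell n)^{d!}$ &
  $(\Theta(\ell n^2))^{2^{d-2}}$\\ \hline
Listing them & $(d\ell n)^{\calO(d\cdot d!)}$ & $(d\ell n)^{\Theta(2^d)}$\\ \hline
Membership in $\safe(s)$ & $\PSPACE$-hard,\newline in $\EXPTIME$ &
  $\PSPACE$-complete\\ \hline
Membership in $\cover(s)$ & $\PSPACE$-hard,\newline in $\EXPTIME$ &
  $\EXPTIME$-complete ($d\geq3$),\newline $\PSPACE$-complete ($d=2$)\\ \hline
The same, one player & $\NP$-hard,\newline in $\EXPTIME$ &
  $\PSPACE$-complete ($d\geq3$),\newline $\NP$-complete ($d=2$)\\ \hline
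\end{tabular}
\end{table}

\smallskip\noindent\textbf{Related Work.}
Later work on consumption models has concentrated on a single resource, where
polynomial-time algorithms exist even for Markov decision
processes~\cite{BBNOTT}. We know of no earlier improvement of the bounds
of~\cite{BCKN} on covering vectors in several dimensions.

For coverability in vector addition systems, K\"unnemann et al.~\cite{KMSSW}
lowered a factorial exponent to $2^{\calO(d)}$ by sorting the components of a
vector and bounding them in turn. Schmitz and Sch\"utze~\cite{SS} extended this
to alternating systems. We borrow the sorting idea in Lemma~\ref{lem-sorted}. It
suffices for our running time, but not for the sharp bound of
Theorem~\ref{thm-main}, where we use the latest appearance records of Gurevich
and Harrington~\cite{GH}. Lipton's double-exponential lower bound~\cite{Lipton}
relies on increments by prescribed amounts, which consumption games do not have.

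The inequality in the example above is the density condition of pinwheel
scheduling~\cite{HMRTV}, and its extreme solution comes from Sylvester's
sequence~\cite{Syl}. Pinwheel scheduling is a special case of one-player
membership in $\cover(s)$. There the density condition is not sufficient, and
G\k{a}sieniec, Smith, and Wild~\cite{GSW} conjectured that minimal instances have
single-exponential components. Fijalkow et al.~\cite{FHKS} used games in which
resetting a counter costs progress along a line to prove lower bounds on memory,
and our construction has a similar mechanism.

When $d$ is unbounded, $\PSPACE$-hardness of one-player membership in $\cover(s)$
also follows from the recent $\PSPACE$-completeness of pinwheel
scheduling~\cite{FKM}. Related problems known to be $\EXPTIME$-complete are
Streett games with costs and a given bound, with arbitrarily many
pairs~\cite{WZ}, and multi-energy games with upper bounds, which allow exact
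increments~\cite{FJLS}. Our reduction for $d=3$ stores a whole tape in one number,
as Courcoubetis and Yannakakis did for timed automata with three
clocks~\cite{CY}. The reduction for $d=2$ is a direct encoding of subset-sum
games~\cite{FJ}.

\smallskip
Section~\ref{sec-def} fixes the notation. Section~\ref{sec-cover} treats the size
and the computation of minimal covering vectors, Section~\ref{sec-member} the
membership problems, and Section~\ref{sec-concl} some remaining questions. The
proofs are in the Appendix.

\section{Definitions}\label{sec-def}

Vectors are ordered componentwise, and numbers in the input are written in binary.
The symbol $\omega$ is larger than every integer, and a sum involving $\omega$
equals~$\omega$.

\begin{definition}[\cite{BCKN}]
A \emph{consumption game} $\C$ of dimension $d$ is a finite directed graph without
parallel edges, in which every state has a successor and belongs to player~$\Box$
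or to player~$\Diamond$. Every transition carries a label
$\delta\in(\Zset_{\leq0}\cup\{\omega\})^d$, and $\omega$ occurs only on
transitions leaving states of player~$\Box$. A transition \emph{consumes}
resource~$i$ if $\delta(i)<0$ and \emph{reloads} it if $\delta(i)=\omega$. The game
is \emph{one-player} if player~$\Box$ owns all states, and \emph{decreasing} if
each cycle consumes or reloads each resource.
\end{definition}

A \emph{configuration} is a pair $(s,z)$ of a state and a vector
$z\in\Zset_{>0}^d$ of \emph{loads}. The owner of $s$ picks an outgoing transition,
say with label $\delta$, and the choice may depend on the whole history. The play
\emph{fails} if $z(i)+\delta(i)\leq0$ for some~$i$. Otherwise the new load of
resource $i$ is $z(i)+\delta(i)$ if $\delta(i)$ is finite, and any integer
$\geq z(i)$ chosen by player~$\Box$ if $\delta(i)=\omega$. We put
$\alpha\in\safe(s)$ if player~$\Box$ has a strategy under which no play from
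$(s,\alpha)$ fails. We put $\alpha\in\cover(s)$, and say that $\alpha$
\emph{covers}~$s$, if some such strategy also keeps all load vectors $\leq\alpha$.
Both sets are upward closed.

Let $G_\alpha$ be the finite game on the configurations $(s,z)$ with $z\leq\alpha$
in which every reload of resource $i$ sets its load to $\alpha(i)$. Let $W_\alpha$
be the set of configurations from which player~$\Box$ can avoid failure in
$G_\alpha$. Higher loads never hurt player~$\Box$. Hence $W_\alpha$ is upward
closed within $G_\alpha$, and $\alpha$ covers $s$ iff $(s,\alpha)\in W_\alpha$. The
set $W_\alpha$ is computable in time polynomial in the size of $G_\alpha$.

We use the following results of~\cite{BCKN} (Corollary~8 and Theorems~10 and~17 of
the arXiv version).

\begin{proposition}\label{prop-known}
If $\safe(s)\neq\emptyset$, then $(d\ell n,\ldots,d\ell n)$ covers $s$. Deciding
whether a given vector is an element, or a minimal element, of $\safe(s)$ is
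$\PSPACE$-hard. For one-player games, membership in $\safe(s)$ is in $\NP$.
\end{proposition}

\section{Minimal Covering Vectors}\label{sec-cover}

\subsection{The Upper Bound}\label{sec-upper}

Fix a game and a vector $\alpha\in\cover(s)$. We construct a strategy in $G_\alpha$
that consumes little of each resource between its reloads, however large $\alpha$
is. Intuitively, player~$\Box$ decides how much of the resources he really needs
and ignores the rest. He may raise this estimate only for resources that have
been reloaded recently.

Write a play as $(s_0,z_0),(s_1,z_1),\ldots$, where $(s_0,z_0)=(s,\alpha)$.
\emph{Step}~$t$ is the transition from $s_{t-1}$ to $s_t$. The strategy maintains
a \emph{record}, which is a list of all resources, initially in any order. The
\emph{depth} of a step is the largest position, in the record before the step, of
a resource that the step reloads. It is $0$ if nothing is reloaded. After the step,
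the reloaded resources are moved to the beginning of the record, and the others
keep their relative order. A step of depth at most $j$ does not change the
\emph{set} of the first $j$ resources.

The strategy also maintains a \emph{reserve} $y_t\leq z_t$ with
$(s_t,y_t)\in W_\alpha$, starting from $y_0=\alpha$. If player~$\Box$ owns
$s_{t-1}$, he picks a transition that leads from $(s_{t-1},y_{t-1})$ into
$W_\alpha$. If player~$\Diamond$ owns $s_{t-1}$, every transition does so. In both
cases step $t$ does not fail, and it leads from $(s_{t-1},y_{t-1})$ to some
$(s_t,y')\in W_\alpha$ with $y'\leq z_t$. Let $j$ be its depth and $X$ the set of
the first $j$ resources of the record. We let $y_t$ be a minimal element of
\begin{equation}\label{eq-reserve}
 \{\,y \mid (s_t,y)\in W_\alpha,\ \ y=z_t\text{ on }X,\ \ y\leq y'
 \text{ outside }X\,\}.
\end{equation}
This set is nonempty because $W_\alpha$ is upward closed.

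Fix a play consistent with this strategy. A \emph{$j$-segment} is a sequence of
consecutive steps of depth at most $j$. Its \emph{front} is the set of the first
$j$ resources of the record, which is constant along the segment. A step of the
segment is \emph{costly} if it consumes a resource outside the front. The choice
of the reserves rules out wasteful cycles in the following sense.

\begin{lemma}\label{lem-cycle}
Let $t<t'$ be steps of depth exactly $j$ in a $j$-segment with front $X$. If
$s_t=s_{t'}$ and $z_t=z_{t'}$ on $X$, then none of the steps $t+1,\ldots,t'$ is
costly.
\end{lemma}

\noindent
So costly steps can be bounded by counting the possible loads of the front. These
loads are in turn controlled by segments of smaller depth. To carry this out, put
$U_0=2n$ and, for $j\geq1$,
\begin{equation}\label{eq-rec}
 b_j=2\ell\,U_{j-1},\qquad N_j=n\cdot j!\cdot b_1\cdots b_{j-1},\qquad
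 U_j=3N_jU_{j-1}.
\end{equation}

\begin{lemma}\label{lem-count}
For every $0\leq j<d$ the following holds.
\begin{enumerate}
\item[(a)] Every $j$-segment contains fewer than $U_j$ costly steps.
\item[(b)] Suppose that resource $i$ has position $j+1$ at time $t$, and let
  $t_0\leq t$ be the last step that reloaded it ($t_0=0$ if there is none). Then
  fewer than $2U_j$ of the steps $t_0+1,\ldots,t+1$ consume it. In particular,
  $\alpha(i)-z_t(i)<b_{j+1}$ and $\alpha(i)-z_{t+1}(i)<b_{j+1}$.
\end{enumerate}
\end{lemma}

\noindent
Thus every capacity can be cut down to $b_d$. Solving~\eqref{eq-rec} gives the
first part of Theorem~\ref{thm-main}.

\begin{remark}\label{rem-large}
By Lemma~\ref{lem-count}(b), the amount missing from the resource at position~$1$
is a sum of fewer than $4n$ updates. It therefore takes at most $q=(n^2+1)^{4n}$
values, and the proof remains valid with $q$ in place of $b_1$ in the definition
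of $N_j$. For $d\geq3$ this gives the upper bound $(288\,\ell n^3q)^{2^{d-3}}$. So
the lower bound of Theorem~\ref{thm-main} cannot hold for $\ell\geq n^{cn}$, where
$n\geq2$ and $c$ is a sufficiently large constant.
\end{remark}

\subsection{The Lower Bound}\label{sec-lower}

We build a one-player game that behaves like the plant of the introduction.
Resources $2,\ldots,d$ are the supplies, and resource~$1$ keeps account of the
saved refills. The main difficulty is to let player~$\Box$ reload a supply at
\emph{any} level of consumption, so that no unit of capacity is lost to rounding.
Assume that $n\geq28d\log_2(2\ell)$. For $2\leq k\leq d$, put
\begin{gather*}
 r=\lfloor\log_2\ell\rfloor,\qquad g=2^r,\qquad f=g-1,\\
 m_k=2+\Big\lfloor\frac{n}{5\cdot2^k}\Big\rfloor,\qquad h_k=m_kg+f,\qquad
 w_k=m_kh_k,\qquad m=m_2+\cdots+m_d .
\end{gather*}
We use two gadgets. All updates that are not mentioned are zero.
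\begin{itemize}
\item A \emph{track} of length $q$ for resource $i$ has states $(p,0)$ and $(p,1)$
  for $0\leq p\leq q$. Its \emph{strides} are the transitions $(p,0)\to(p+1,0)$ and
  $(p,1)\to(p+1,1)$, and each transition $(p,0)\to(p,1)$ reloads $i$. It is entered
  at $(0,0)$ and left at $(q,1)$. A traversal consists of $q$ strides and one
  reload, at an \emph{offset} $p$ chosen by player~$\Box$.
\item A \emph{splitter} for resource $k\geq2$ has states $v_0,\ldots,v_r$ and
  $v'_0,\ldots,v'_{r-1}$. From $v_j$ one reaches $v_{j+1}$ either directly,
  consuming $2^j$ units of resource $k$, or through $v_j'$, consuming $2^j$ units
  of resource~$1$. A traversal consumes $a$ units of resource $k$ and $f-a$ units
  of resource~$1$, for any $a\in\{0,\ldots,f\}$ chosen by player~$\Box$.
\end{itemize}
The game has a \emph{main track} of length $m$ for resource~$1$, whose strides
consume $g$ units of resource~$1$. Let $s$ be its entry. From its exit,
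player~$\Box$ returns to $s$ along one of the following detours.
\begin{itemize}
\item The \emph{idle} detour is a path of $m+1$ transitions, each consuming at
  most $g$ units of each resource. In total it consumes $f$ units of resource~$1$
  and $h_k$ units of every resource $k\geq2$.
\item The \emph{service} of resource $k\geq2$ starts with a transition that
  consumes $g$ units of resource~$1$. It continues through a splitter for $k$, a
  track of length $m_k$ for $k$, and a second splitter for $k$, and then returns
  to $s$. The strides of this track consume $g$ units of both resources $1$
  and~$k$.
\end{itemize}
The offset on the main track plays the role of the saved refills. With the right
capacity for resource~$1$, an idle detour lets the offset grow by one, and a
service of $k$ lowers it by at least $m_k$. This leads to an exact description of
the covering vectors with the least possible first component.

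\begin{lemma}\label{lem-density}
The game has at most $n$ states, and no transition consumes more than $\ell$ units
of a resource. No vector $\alpha$ with $\alpha(1)<(m+2)g$ covers $s$. A vector with
$\alpha(1)=(m+2)g$ and $\alpha(k)=h_k+1+x_k$ for $2\leq k\leq d$ covers $s$ iff
\begin{equation}\label{eq-density}
 x_2,\ldots,x_d>0\qquad\text{and}\qquad\sum_{k=2}^d\frac{w_k}{x_k}\leq1 .
\end{equation}
\end{lemma}

\noindent
The second part of Theorem~\ref{thm-main} follows by solving~\eqref{eq-density}
greedily.

\subsection{Computing $\cover(s)$}

Only a few components of a minimal covering vector can be close to the worst case.

\begin{lemma}\label{lem-sorted}
If $\alpha$ is minimal in $\cover(s)$ and $\alpha(1)\leq\cdots\leq\alpha(d)$, then
$\alpha(k+1)\leq(2d\ell n)^{2^k}$ for all $0\leq k<d$.
\end{lemma}

\noindent
Hence there are at most $d!\cdot(2d\ell n)^{2^d}$ candidates $\alpha$, and for each
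of them $G_\alpha$ has at most $n\cdot(2d\ell n)^{2^d}$ configurations. We solve
these games and keep the minimal covering candidates. Together with
Theorem~\ref{thm-main}, this yields the following.

\begin{theorem}\label{thm-compute}
For $d\geq2$, the minimal elements of $\cover(s)$ are computable in time
$(d\ell n)^{\calO(2^d)}$. For $d\geq3$ and $n\geq28d\log_2(2\ell)$, their number
can be $(d\ell n)^{\Omega(2^d)}$, even in one-player games.
\end{theorem}

\section{The Membership Problems}\label{sec-member}

When reloads are unlimited, the exact load of a resource matters only until its
first reload. We show that a winning player~$\Box$ can win while making fewer than
$(d+1)n$ steps that affect a resource not yet reloaded. There may be many other
steps between them, but those are governed by a Streett game on the original
graph. This gives a recursion of polynomial depth.

\begin{theorem}\label{thm-safe}
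Deciding whether a given vector is an element, or a minimal element, of $\safe(s)$
is $\PSPACE$-complete.
\end{theorem}

With capacities, loads can store information forever. A single load is not enough
for this, because more is always better. Two loads can hold a number and its
complement, and a third resource lets us rewrite this number again and again.

\begin{theorem}\label{thm-three}
Deciding whether a given vector is an element, or a minimal element, of
$\cover(s)$ is $\EXPTIME$-complete, and $\PSPACE$-complete for one-player games.
The lower bounds hold for decreasing games of dimension~$3$.
\end{theorem}

With two resources, only one load is unknown right after a reload. The winning
configurations at these moments then have a short description, which can be
guessed.

\begin{theorem}\label{thm-two}
In dimension~$2$, membership in $\cover(s)$ is $\PSPACE$-complete, and
$\NP$-complete for one-player games.
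\end{theorem}

\section{Conclusions}\label{sec-concl}

Each additional resource can square the capacity needed in an optimal trade-off.
Up to a constant in the base nothing worse happens, and an opponent does not
increase the worst case. The following questions remain open.
\begin{itemize}
\item Determine the worst case for $n<28d\log_2(2\ell)$. Our upper bound holds in
  this range, but by Remark~\ref{rem-large} it is not always tight.
\item Find the constant in the exponent $\Theta(2^d)$ for the \emph{number} of
  minimal covering vectors.
\item Find natural classes of graphs whose minimal covering vectors are only
  single-exponential. The conjecture of~\cite{GSW} concerns one such class.
\end{itemize}

\newpage
\appendix
\begin{center}\Large\bf Technical Appendix\end{center}

\section{Proofs of Upper Bounds on Covering Vectors}

\subsection*{Proof of Lemma~\ref{lem-cycle}}

The steps $t+1,\ldots,t'$ have depth at most $j$. So they reload only resources of
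$X$, and the set on which~\eqref{eq-reserve} restores the reserve is always
contained in $X$. Hence for every $i\notin X$ we have $y_{t'}(i)\leq y_t(i)-c(i)$,
where $c(i)\geq0$ is the amount of resource $i$ consumed by these steps. On $X$ we
have $y_{t'}=z_{t'}=z_t=y_t$. Since $(s_t,y_{t'})=(s_{t'},y_{t'})\in W_\alpha$, the
vector $y_{t'}$ belongs to the set~\eqref{eq-reserve} of step $t$, and
$y_{t'}\leq y_t$. The minimality of $y_t$ gives $y_{t'}=y_t$. Thus $c(i)=0$ for all
$i\notin X$. \qed

\subsection*{Proof of Lemma~\ref{lem-count}}

We use induction on $j$, proving (a) before (b).

(a) For $j=0$, Lemma~\ref{lem-cycle} shows that the costly steps end in pairwise
different states, so there are at most $n<U_0$ of them.

Let $j\geq1$, and consider a $j$-segment with front $X$. The \emph{signature} of a
step $t$ of depth $j$ in this segment consists of $s_t$ and the restriction of
$z_t$ to $X$. We claim that at most $N_j$ signatures occur. There are $n$ choices
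for $s_t$, and $j!$ choices for the order of $X$ in the record at time $t-1$. Given
this order, the resource at position $j$ is reloaded by step $t$, so its load is
determined. The resource at a position $p<j$ has at most $b_p$ possible loads at
time $t$, by (b) for $p-1$. This proves the claim.

Cut the segment into blocks after each step of depth $j$. Every block is a possibly
empty $(j-1)$-segment followed by a step of depth $j$, except that there may be a
last block without such a step. The front of this $(j-1)$-segment is contained in
$X$. By (a) for $j-1$, every block thus contains at most $U_{j-1}$ costly steps. If
a block contains a costly step and ends with a step of depth $j$, then by
Lemma~\ref{lem-cycle} the signature of this final step has not occurred earlier in
the segment. So at most $N_j+1$ blocks contain a costly step, and the number of
costly steps is at most $(N_j+1)U_{j-1}<U_j$.

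(b) During the steps $t_0+1,\ldots,t$, the position of resource $i$ never
decreases, so at most $j$ of these steps increase it. A step that leaves it at
position $p+1$ has depth at most $p$, since otherwise some resource would overtake
it. For each $0\leq p\leq j$, the steps that leave it at position $p+1$ therefore
form a $p$-segment whose front does not contain $i$. By (a), and counting also step
$t+1$, the number of steps that consume $i$ is at most
\[
 j+\sum_{p=0}^{j}(U_p-1)+1=\sum_{p=0}^{j}U_p<2U_j ,
\]
where we used $U_p\geq3U_{p-1}$. Each of these steps consumes at most $\ell$ units.
\qed

\subsection*{Proof of Theorem~\ref{thm-main}, Part 1}

Let $\alpha$ be minimal in $\cover(s)$, and put $\beta(i)=\min\{\alpha(i),b_d\}$.
The strategy of Section~\ref{sec-upper} never fails in $G_\alpha$, and
$b_1\leq\cdots\leq b_d$. By Lemma~\ref{lem-count}(b), the amount of resource $i$
consumed since its last reload, or since the start, is always less than
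$\beta(i)$. The same choices of transitions therefore avoid failure in $G_\beta$
from $(s,\beta)$. So $\beta$ covers $s$, and $\alpha=\beta$ by minimality.

By~\eqref{eq-rec} we have $b_1=4\ell n$ and
$b_{j+1}=3N_jb_j=3n\cdot j!\cdot b_1\cdots b_j$ for $j\geq1$. Hence $b_2=12\ell n^2$,
and $b_{j+1}=j\,b_j^2$ for $j\geq2$. Since $j(j+2)\leq(j+1)^2$, we get
\[
 (j+2)\,b_{j+1}\leq\big((j+1)\,b_j\big)^2\qquad(j\geq2).
\]
Thus $b_d\leq(3b_2)^{2^{d-2}}=(36\ell n^2)^{2^{d-2}}$. \qed

\smallskip\noindent
In the variant of Remark~\ref{rem-large}, we have $b_3=6nq\,b_2=72\ell n^3q$ and
$b_{j+1}=j\,b_j^2$ for $j\geq3$. The same inequality then gives
$b_d\leq(4b_3)^{2^{d-3}}$.

\subsection*{Proof of Lemma~\ref{lem-sorted}}

Put $Q_k=2d\ell n\cdot\alpha(1)\cdots\alpha(k)$. Build a game of dimension $d-k$ by
storing the loads of the first $k$ resources in the states and updating them as in
$G_\alpha$. Transitions that exhaust one of them are redirected to a new sink with
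a loop that consumes one unit. This game has at most $2n\cdot\alpha(1)\cdots\alpha(k)$
states, and $(\alpha(k+1),\ldots,\alpha(d))$ is safe in its state
$(s,\alpha(1),\ldots,\alpha(k))$. By Proposition~\ref{prop-known}, the vector
$(Q_k,\ldots,Q_k)$ covers this state. So
$(\alpha(1),\ldots,\alpha(k),Q_k,\ldots,Q_k)$ covers $s$ in the original game. As
$\alpha$ is sorted and minimal, $\alpha(k+1)\leq Q_k$. Hence $Q_{k+1}\leq Q_k^2$,
and $Q_k\leq(2d\ell n)^{2^k}$ by induction. \qed

\section{Proofs of Lower Bounds on Covering Vectors}

\subsection*{Proof of Lemma~\ref{lem-density}}

No transition consumes more than $g\leq\ell$ units of a resource. The main track
has $2(m+1)$ states, the idle detour has $m$ inner states, and the service of $k$
has $2(m_k+1)+2(2r+1)$ states. Since $m\leq2(d-1)+n/10$, the total is
\[
 5m+2+4(d-1)(r+1)\leq n/2+14d(r+1)\leq n .
\]

\noindent\emph{Offsets.}
Suppose that the two splitters in a service of $k$ consume $a$ and $a'$ units of
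resource $k$. Call $e=a+a'-f$ the \emph{excess} of the service, and note that
$|e|<g$. The service consumes $h_k+e$ units of resource $k$ and $(m_k+1)g+f-e$
units of resource~$1$.

Let $p$ and $p'$ be the offsets in two consecutive traversals of the main track.
Between the two reloads, resource~$1$ loses $(m-p+p')g$ units on the main track,
plus what the detour consumes. If $\alpha(1)=(m+2)g$, it may lose at most
$(m+1)g+f$ units. So it is not exhausted iff
\begin{equation}\label{eq-offset}
 p'\leq\begin{cases}
  p+1 & \text{after the idle detour,}\\
  p-m_k & \text{after a service of $k$ with $e\geq0$,}\\
  p-m_k-1 & \text{after a service of $k$ with $e<0$.}
 \end{cases}
\end{equation}
The first offset can be anything in $\{0,\ldots,m\}$.

If $\alpha(1)<(m+2)g$, then~\eqref{eq-offset} is still necessary, and the idle
detour even forces $p'\leq p$. A play that does not fail would then contain only
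finitely many services, and the idle detours would exhaust resource~$2$. So
$\alpha$ does not cover $s$. From now on, let $\alpha(1)=(m+2)g$.

\smallskip\noindent\emph{Necessity of~\eqref{eq-density}.}
Take a play of $G_\alpha$ from $(s,\alpha)$ that never fails, and a prefix ending
with a reload of resource~$1$. Suppose that the prefix contains $I$ idle detours
and $\sigma_k$ services of $k$, of which $\nu_k$ have negative excess. All offsets
lie in $\{0,\ldots,m\}$, so~\eqref{eq-offset} gives
\begin{equation}\label{eq-credit}
 \sum_{k=2}^d(m_k\sigma_k+\nu_k)\leq I+m .
\end{equation}
In particular, $I$ tends to infinity with the length of the prefix. The prefix
consumes at least $(I+\sigma_k)h_k-\nu_kg$ units of resource $k$. As it reloads
$k$ only $\sigma_k$ times, it consumes at most $(\sigma_k+1)(h_k+x_k)$ units. With
$x_k'=\max\{x_k,m_kg\}$, we obtain
\[
 Ih_k\leq\sigma_kx_k+\nu_kg+\alpha(k)\leq
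 (m_k\sigma_k+\nu_k)\frac{x_k'}{m_k}+\alpha(k).
\]
Multiply by $m_k/x'_k$, sum over $k$, and apply~\eqref{eq-credit}. This gives
$I\sum_kw_k/x_k'\leq I+c$, where $c$ does not depend on the prefix. Hence
$\sum_kw_k/x'_k\leq1$. It follows that $x_k'\geq w_k>m_kg$, so $x'_k=x_k$
and~\eqref{eq-density} holds.

\smallskip\noindent\emph{Sufficiency of~\eqref{eq-density}.}
For every $k\geq2$ and $j\geq1$, write $jx_k=q_{k,j}h_k+\rho_{k,j}$ with
$0\leq\rho_{k,j}<h_k$. Player~$\Box$ performs the $j$-th service of $k$ when exactly
$q_{k,j}$ idle detours have been completed. Services that are due at the same time
are performed one after another, and when none is due he takes the idle detour.

Every service is given excess $0$, and the $j$-th service of $k$ consumes exactly
$\rho_{k,j}$ units of $k$ before the reload. This is possible because
$\rho_{k,j}=pg+a$ for some $0\leq p\leq m_k$ and $0\leq a\leq f$. Resource $k$ then
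loses $x_k$ units before its first reload. Between its $j$-th and $(j+1)$-st
reloads it loses
\[
 (h_k-\rho_{k,j})+(q_{k,j+1}-q_{k,j})h_k+\rho_{k,j+1}=h_k+x_k<\alpha(k)
\]
units. So it is never exhausted.

On the main track, the first offset is $m$. An offset $p$ is followed by
$\min\{p+1,m\}$ after the idle detour, and by $p-m_k$ after a service of $k$. This
respects~\eqref{eq-offset}, so it remains to show that no offset is negative.
Consider any offset $p$, and go back to the last time the offset was $m$. Suppose
that $I$ idle detours had been completed at that time and $i$ more have been
completed since. Each of the latter raised the offset by one. If the $j$-th service
of $k$ lies in this period, then $Ih_k\leq jx_k<(I+i+1)h_k$, and there are fewer
than $(i+1)h_k/x_k+1$ such indices $j$. So the services lowered the offset by less
than
\[
 \sum_{k=2}^d m_k\Big(\frac{(i+1)h_k}{x_k}+1\Big)\leq i+1+m .
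\]
This decrease is an integer, so it is at most $i+m$. Hence $p\geq0$. \qed

\subsection*{Proof of Theorem~\ref{thm-main}, Part 2}

By Lemma~\ref{lem-density}, every minimal integer solution of~\eqref{eq-density}
gives a minimal element of $\cover(s)$, with $\alpha(k)>x_k$. Define
\[
 P_2=1,\qquad A_k=w_kP_k,\qquad P_{k+1}=P_k(A_k+1).
\]
Then $1/P_k-w_k/(A_k+1)=1/P_{k+1}$, and so
\begin{equation}\label{eq-greedy}
 \sum_{i=2}^{k-1}\frac{w_i}{A_i+1}=1-\frac1{P_k}=1-\frac{w_k}{A_k}
 \qquad(2\leq k\leq d).
\end{equation}
We have $m_{k+1}\geq m_k/2$, hence $w_{k+1}\geq w_k/4$ and $A_{k+1}\geq A_k^2/4$.
Moreover, $A_2\geq m_2^2g\geq(n/20)^2\cdot\ell/2$. Therefore
\begin{equation}\label{eq-growth}
 A_k/4\geq(A_2/4)^{2^{k-2}}\geq(\ell n^2/3200)^{2^{k-2}} .
\end{equation}
Take $x_k=A_k+1$ for $k<d$ and $x_d=A_d$. By~\eqref{eq-greedy}, the sum
in~\eqref{eq-density} equals~$1$, so this solution is minimal.
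By~\eqref{eq-growth}, its last component is as large as claimed.

Now let $d\geq3$, and fix $x_k=A_k+1$ for $k\leq d-2$ only. None of these values
can be lowered, since by~\eqref{eq-greedy} a proper initial part of the sum would
then reach~$1$. Put $A=A_{d-1}$ and $B=w_dP_{d-1}\geq A/4$.
Condition~\eqref{eq-density} becomes $A/x_{d-1}+B/x_d\leq1$ with $x_{d-1},x_d>0$,
that is,
\[
 x_{d-1}>A,\qquad x_d>B,\qquad(x_{d-1}-A)(x_d-B)\geq AB .
\]
For $1\leq i\leq A/2$, take $x_{d-1}=A+i$ and $x_d=B+\lceil AB/i\rceil$. Clearly
$x_d$ cannot be lowered. Neither can $x_{d-1}$: this is clear for $i=1$, and for
$i\geq2$ we have $i(i-1)<AB$, so $AB/(i-1)>AB/i+1>\lceil AB/i\rceil$. We obtain
$\lfloor A/2\rfloor\geq A_{d-1}/4$ minimal solutions, and~\eqref{eq-growth}
completes the proof. \qed

\section{Proofs for the Membership Problems}

In an upward closed set, minimality can be decided by $d+1$ membership queries. So
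it suffices to prove the upper bounds for membership.

\subsection*{Proof of Theorem~\ref{thm-safe}}

The lower bounds are in Proposition~\ref{prop-known}. For the upper bound we use two
facts about finite Streett games. Deciding whether the Streett player wins is in
$\coNP$~\cite{EJ}, and if he wins, then he wins with finite memory~\cite{GH}.

Following the use of Streett games in~\cite{BCKN}, we define an \emph{abstract game}
with positions $(v,\mu)$, where $v$ is a state and
$\mu\in(\Zset_{>0}\cup\{\omega\})^d$. A transition from $v$ to $v'$ with label
$\delta$ leads to $(v',\mu+\delta)$, and it fails if some component of $\mu+\delta$
is not positive. Player~$\Box$ wins a play if it does not fail and every resource
consumed infinitely often is reloaded infinitely often.

We claim that $\alpha\in\safe(s)$ iff player~$\Box$ wins the abstract game from
$(s,\alpha)$. A safe strategy wins the abstract game, because the finite components
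of $\mu$ are the true loads, and a resource consumed infinitely often after its last
reload is exhausted. Conversely, only finitely many positions are reachable from
$(s,\alpha)$, so a winning player~$\Box$ has a finite-memory winning strategy. Under
this strategy, there is a bound $K$ on the number of times a resource is consumed
without being reloaded. Otherwise player~$\Diamond$ could repeat forever a cycle
that consumes it and does not reload it. Following this strategy and always
reloading to more than $K\ell$ is safe.

Call a transition \emph{active at $\mu$} if it consumes or reloads a resource $i$
with $\mu(i)\neq\omega$. Let $V_r$ be the set of positions from which player~$\Box$
can win so that every play has at most $r$ active steps, and let $V_{-1}=\emptyset$.
Active steps decrease the sum of the finite components. So every winning position
lies in some $V_r$, and we call the least such $r$ its \emph{rank}.

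Let $H(\mu,r)$ be the following Streett game on the graph of $\C$. A transition that
is active at $\mu$ ends the play. If it has target $v'$ and label $\delta$, then
player~$\Box$ wins iff it does not fail and $(v',\mu+\delta)\in V_{r-1}$. Infinite
plays are judged by the Streett condition above. Inactive transitions do not change
$\mu$, so $(v,\mu)\in V_r$ iff player~$\Box$ wins $H(\mu,r)$ from $v$.

We show that all ranks are less than $(d+1)n$. Let $(v,\mu)$ have rank $r\geq1$.
Then $H(\mu,r)$ and $H(\mu,r-1)$ differ, so some position of the form
$(v',\mu+\delta)$ has rank exactly $r-1$. Repeating this, we get a sequence of
positions of ranks $r,r-1,\ldots,0$. Along it, the set of $\omega$-components only
grows, and the components that stay finite do not increase. If $r\geq(d+1)n$, then
two of these positions have the same state and the same set of $\omega$-components.
The earlier one has loads at least as high as the later one. So every winning
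strategy from the later one also wins from the earlier one, with the same active
steps. This is impossible, because the earlier one has the higher rank.

Thus $\alpha\in\safe(s)$ iff $(s,\alpha)\in V_{(d+1)n}$. To decide whether
$(v,\mu)\in V_r$, we construct $H(\mu,r)$ by one recursive call for each active
transition, and solve it in polynomial space. Each level of the recursion stores
$\mu$ and one bit per transition, and the depth is polynomial. \qed

\subsection*{Proof of Theorem~\ref{thm-three}}

The game $G_\alpha$ has exponential size, which gives membership in $\EXPTIME$. With
one player, it suffices to guess, step by step, a non-failing path of $G_\alpha$ that
is longer than the number of configurations. This needs only polynomial space.

For the lower bounds, we reduce from acceptance by polynomial-space alternating
Turing machines, which is $\EXPTIME$-complete~\cite{CKS}. We may assume that all
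computations halt, that existential and universal steps alternate starting with an
existential one, and that every non-halting configuration has a $0$-successor and a
$1$-successor, possibly equal. We regard an accepting configuration as both of its
own successors, and give a rejecting configuration no successor. The machine accepts
iff the existential player can avoid rejecting configurations forever.

Machine configurations are words of polynomial length $N$ over
$\{0,\ldots,\gamma-1\}$, which we identify with numbers below $K=\gamma^N$. For such
a number put $\bar u=K-1-u$. Its digits are obtained by subtracting those of $u$ from
$\gamma-1$. The successor relations can be checked locally. So for $c\in\{0,1\}$ we
can construct in polynomial time a layered acyclic graph $D_c$, with one source and
one sink, that has the following properties.
\begin{itemize}
\item Every vertex lies on a path from the source to the sink. Such a path has $N$
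  edges labelled by pairs of digits, and so it spells a pair of words $(u,u')$.
\item If $u$ is a reachable configuration, then $(u,u')$ is spelled by some path iff
  $u'$ is the $c$-successor of $u$.
\end{itemize}

The game has three resources, and $\alpha=(K^2,K^2,K^2)$. For each cyclic shift
$(X,Y,Z)$ of $(1,2,3)$ and each player, there is a \emph{choice state} owned by that
player. It has two zero-labelled transitions, leading to its own copies of $D_0$ and
$D_1$. All other states belong to player~$\Box$. We label the edges of these copies
so that a path spelling $(u,u')$ consumes
\[
 u\ \text{ units of }X,\qquad \bar uK+\bar{u}'\ \text{ units of }Y,\qquad
 u'K\ \text{ units of }Z .
\]
This is possible because each of the three amounts is a sum of nonnegative
contributions of the individual pairs of digits. Parallel edges are subdivided. From
the sink, a transition reloads $X$ and enters the choice state of the other player
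for the shift $(Y,Z,X)$.

Call the load minus one the \emph{budget} of a resource. A choice state
\emph{represents} the machine configuration $v$ if the budgets of $X,Y,Z$ are
\[
 v,\qquad \bar vK+K-1,\qquad K^2-1 .
\]
In that case a path spelling $(u,u')$ does not fail iff $u\leq v$ and
$\bar u\leq\bar v$, that is, iff $u=v$. If $v$ is rejecting, there is no such path,
and player~$\Box$ fails. Otherwise he must spell $(v,v')$, where $v'$ is the chosen
successor. After the reload of $X$, the budgets of $Y,Z,X$ are
\[
 K-1-\bar{v}'=v',\qquad K^2-1-v'K=\bar{v}'K+K-1,\qquad K^2-1 .
\]
So the next choice state represents $v'$.

The play starts in a state $s$ with a path of three transitions. The first consumes
$K^2-1$ units of every resource, and the second reloads all of them. The third
consumes $(K^2-1-v_0,\,v_0K,\,0)$, where $v_0$ is the initial configuration, and
enters the choice state of player~$\Box$ for $(1,2,3)$. That state then represents
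$v_0$. Hence $\alpha$ covers $s$ iff the machine accepts. Because of the first
transition, every covering vector is at least $\alpha$, so $\alpha$ is covering iff
it is a minimal covering vector.

Every cycle passes through all three shifts and reloads all resources, so the game is
decreasing. For a deterministic machine we give all states to player~$\Box$, and
obtain $\PSPACE$-hardness for one-player games. \qed

\subsection*{Proof of Theorem~\ref{thm-two}}

Call a configuration of $G_\alpha$ \emph{full} if at least one of its two loads
equals the capacity. The full configurations with a given state form a union of two
chains. So an upward closed set $T$ of full configurations has at most $2n$ minimal
elements. We guess such a set, by its minimal elements, with $(s,\alpha)\in T$. For
each minimal element we check that player~$\Box$ can guarantee the following: the
play does not fail up to and including its first reloading step, and this step, if
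there is one, ends in $T$.

If all checks succeed, then by monotonicity the same guarantee holds from all of $T$.
Concatenating these strategies shows that $\alpha$ covers $s$. Conversely, if
$\alpha$ covers $s$, then the set of full configurations of $W_\alpha$ passes all
checks.

Each check is a membership query for $\safe$ in a game without reloads. To build it,
redirect every reloading transition, with target $v$ say, to a new sink of its own.
If $(v,\alpha)\notin T$, the new transition has label zero and the sink has a loop
that consumes a resource. Otherwise the loop has label zero, and the new transition
is labelled as follows. If the old one reloads both resources, the new one consumes
nothing. If the old one reloads only resource $i$ and consumes $c$ units of the other
resource, the new one consumes $c+\theta-1$ units of the other resource. Here
$\theta$ is the least load of that resource among the configurations of $T$ with
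state $v$ in which resource $i$ has load $\alpha(i)$. The upper bounds now follow
from Theorem~\ref{thm-safe} and Proposition~\ref{prop-known}.

For the lower bounds, consider a subset-sum game. Two players alternately pick one
number from each of $q$ given pairs of natural numbers, and the existential player
wins iff the sum equals a given target $\tau$. Deciding the winner is
$\PSPACE$-complete~\cite{FJ}. If the existential player makes all choices, the problem
includes subset sum and is $\NP$-hard. Let $H$ be the largest of the given numbers,
and assume without loss of generality that $\tau\leq qH$. Arrange the choices along a
line, with player~$\Box$ as the existential player, so that picking $c$ consumes
$(c,H-c)$. End the line with a zero-labelled loop. The vector $(\tau+1,\,qH-\tau+1)$
covers the first state iff player~$\Box$ can make the sum both at most $\tau$ and at
least $\tau$. \qed

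\end{document}
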